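\documentclass[aps,prd,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Bounding spontaneous black hole scalarization from above\\ with a minimum scalar charge and GW230529}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an upper bound on the length scale $\lambda$ of scalar-tensor-Gauss-Bonnet theories in which black holes scalarize spontaneously. The event GW190814 disfavors the window $\lambda\in[56,96]\,M_\odot$, and binary pulsars give $\lambda\lesssim17$--$34\,M_\odot$, depending on the equation of state. Lighter black holes probe smaller values, but their spins are poorly measured. Treating the scalar as a test field on the Kerr metric, we prove that every nodeless solution with mass $M$, spin $\chi\le0.85$, and $\lambda>2.67M$ has a scalar charge $Q/M\ge1/(5\sqrt\beta)$, where $\beta$ controls the nonlinearity of the coupling. We then apply the published limit on dipole radiation from GW230529, taking its primary to be a black hole. Together with the pulsar results at larger couplings, this gives $\lambda\lesssim12\,M_\odot$ for all $\beta\le14$, which includes the fiducial value $\beta=6$. The bound holds throughout the 90\% credible ranges of the primary's mass and spin.
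\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A scalar field coupled to the Gauss-Bonnet invariant can endow black holes (BHs) with hair while keeping the field equations of second order~\cite{Kanti}. For some couplings, these scalar-tensor-Gauss-Bonnet (STGB) theories retain all the vacuum solutions of general relativity (GR), but the Kerr metric becomes unstable when its mass is small compared with a new length scale~$\lambda$~\cite{DY,Silva,Antoniou}. The BH then grows a scalar charge. This process, like its precursor for neutron stars~\cite{DEF}, is called spontaneous scalarization.

Wong, Herdeiro, and Radu~\cite{WHR} confronted such a theory with gravitational-wave (GW) data. Using the slowly spinning primary of GW190814, they found a Bayes factor of $0.1$ or less for $\lambda\in[56,96]\,M_\odot$. Stronger limits come from binary pulsars. Danchev, Doneva, and Yazadjiev~\cite{Danchev} concluded that a static scalarized BH cannot be heavier than about $10$--$20\,M_\odot$, which corresponds to $\lambda\lesssim17$--$34\,M_\odot$. The spread reflects the nuclear equation of state, and their method was later cross-checked in Ref.~\cite{Yordanov}. Pulsar timing cannot do much better, because at smaller $\lambda$ the observed pulsars do not scalarize.

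A light BH does scalarize there. The natural candidate is the primary of GW230529~\cite{LVK}, whose long inspiral tightly limits dipole radiation~\cite{Sanger}. That limit has been applied to theories in which all BHs are hairy~\cite{Sanger,Gao}. Rossi, Gualtieri, and Sotiriou~\cite{Rossi} noted its relevance to scalarization and computed the largest charges that static BHs can carry. To exclude a value of $\lambda$, however, one needs the \emph{smallest} possible charge. One also needs it over a wide range of spins, since the spin of this object is barely measured and rotation can suppress the charge considerably~\cite{Cunha,Staykov}.

In this paper we derive such a minimum charge analytically, in the test-field approximation, and use it to push the bound down to $\lambda\lesssim12\,M_\odot$. The tools are classical: comparison with a subsolution~\cite{PW}, and averaging the logarithm of a positive solution, an idea familiar from the theory of Harnack inequalities~\cite{Moser}. The difficulty is that the Gauss-Bonnet invariant changes sign outside a BH with spin $\chi>1/2$, so that increasing $\lambda$ promotes the field in one region and screens it in another. We perform no new parameter estimation, and take all observational inputs from published analyses.

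Section~\ref{sec:stgb} introduces the theory and states our bounds on the charge, which are proved in Sec.~\ref{sec:proof} with the help of some estimates collected in the Appendix. We apply them to the data in Sec.~\ref{sec:gw} and discuss their limitations in Sec.~\ref{sec:discussion}.

\section{Scalar-tensor-Gauss-Bonnet theory}
\label{sec:stgb}

We adopt the conventions of Ref.~\cite{WHR}, with geometric units and the action
\begin{equation}
I=\frac1{16\pi}\int\dx^4x\sqrt{-g}\,\big[R-2(\partial\phi)^2+\lambda^2f(\phi)\,\mathcal G\big],
\end{equation}
where $\mathcal G$ is the Gauss-Bonnet invariant. The scalar obeys $\Box\phi=-\lambda^2f'(\phi)\mathcal G/4$. The fiducial coupling function is $f=(1-e^{-\beta\phi^2})/(2\beta)$ with $\beta=6$. We allow any smooth even function that satisfies
\begin{equation}
e^{-\beta\phi^2}\le N\equiv\frac{f'(\phi)}{\phi}\le1 .
\label{eq:class}
\end{equation}
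If this condition holds for one value of $\beta$, it holds for every larger one.

A Schwarzschild BH is unstable for $\lambda>1.70M$, and the threshold decreases with spin~\cite{Cunha,Staykov}. Above it, we assume that a long-lived BH belongs to the fundamental scalarized family. Its scalar field is then stationary, axisymmetric, equatorially symmetric, and positive on and outside the horizon, with $\phi\simeq Q/r$ at infinity. We call such solutions nodeless. (Static solutions with nodes are known to be unstable~\cite{BS}.)

For large spins and small $\beta$, the fundamental family ends on a critical line not far above the threshold~\cite{Cunha,Staykov}. Reference~\cite{WHR} models rapidly rotating BHs of any mass as Kerr. We do not follow it on this point, because the Kerr solution remains unstable beyond the critical line. If the theory offers no stable equilibrium at the observed mass and spin, we count it as excluded.

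We treat $\phi$ as a test field on the Kerr metric (as in, e.g., Ref.~\cite{DCY}). Set $M=1$, and define $c=\cos\theta$, $\Delta=r^2-2r+\chi^2$, and $\psi=\sqrt\beta\,\phi$. The field equation becomes
\begin{gather}
\mathcal D\psi+\lambda^2WN\psi=0,
\label{eq:field}\\
\mathcal D\equiv\partial_r\Delta\partial_r+\partial_c(1-c^2)\partial_c ,\notag
\end{gather}
where $e^{-\psi^2}\le N\le1$ and
\begin{equation}
W=\frac{12}{r^4}\,\omega\Big(\frac{\chi^2c^2}{r^2}\Big),\quad
\omega(z)=\frac{(1-z)(1-14z+z^2)}{(1+z)^5}.
\end{equation}
The function $\omega$ is negative for $z_0<z<1$, with $z_0=7-4\sqrt3$. This range is reached near the poles of the horizon when $\chi>1/2$. It is convenient to measure the spin by
\begin{equation}
s=\frac{\chi^2}{r_+^2},\qquad r_+=1+\sqrt{1-\chi^2}=\frac2{1+s},
\end{equation}
so that $\chi\le0.85$ implies $s\le0.31$.

Our main result is that, for $\chi\le0.85$, every nodeless solution of Eq.~\eqref{eq:field} satisfies
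\begin{equation}
\frac QM\ge\frac1{5\sqrt\beta}\qquad\text{whenever}\qquad\lambda>\lambda_1M ,
\label{eq:main}
\end{equation}
where
\begin{equation}
\lambda_1=\frac{4}{3(1+s)^2\sqrt J},\qquad
J=\frac7{20}-\frac{25s}{21}+\frac{13s^2}{12}.
\label{eq:lambda1}
\end{equation}
The product $(1+s)^4J$ has a single maximum and no interior minimum in this range. Evaluating it at the endpoints gives $\lambda_1<2.30$ for $\chi\le0.7$, $\lambda_1<2.47$ for $\chi\le0.8$, and $\lambda_1<2.67$ for $\chi\le0.85$. There is no upper limit on $\lambda$ in Eq.~\eqref{eq:main}.

We also prove two complementary bounds:
\begin{align}
\frac QM&\ge\frac2{5\sqrt\beta}&&\text{for }\chi\le\tfrac12,\ \lambda\ge2.8M,
\label{eq:slow}\\
\frac QM&\ge\frac13\sqrt{\frac{\lambda}{\beta M}}&&\text{for any }\chi,\ \lambda\ge120M .
\label{eq:large}
\end{align}
The last one also holds for a static star of radius at most $5M$, whatever its composition.

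These statements are exact for Eq.~\eqref{eq:field}. Applying them to the full theory requires the metric to be close to Kerr, and we return to this assumption in Sec.~\ref{sec:gw_event}.

\section{Minimum scalar charge}
\label{sec:proof}

Write $q=\sqrt\beta\,Q/M$, so that $\psi=q/r+O(r^{-2})$. Angular averages are denoted by $\av{\cdot}=\int_0^1\dx c$, and a prime on a function of $r$ means $\dx/\dx r$. We shall often use the harmonic coordinate $x=\int_r^\infty\dx r/\Delta$. Since $W>0$ at large $r$, the average $\av\psi$ is a positive, concave function of $x$ there, and it vanishes at $x=0$. Hence $q>0$.

\subsection{Averaging over angles}

The logarithm $w=\ln\psi$ obeys
\begin{equation}
\mathcal Dw+\Delta(\partial_rw)^2+(1-c^2)(\partial_cw)^2+\lambda^2WN=0 .
\end{equation}
Average this equation and use $\av{(\partial_rw)^2}\ge\av{\partial_rw}^2$. The geometric mean of the field, $U(r)=e^{\av w}$, then satisfies
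\begin{equation}
(\Delta U')'+\Gamma U\le0,\qquad\Gamma=G+\lambda^2\av{WN},
\label{eq:radial}
\end{equation}
where $G=\av{(1-c^2)(\partial_cw)^2}\ge0$. Note that $U\simeq q/r$, so $U$ carries the same charge as $\psi$.

We need a lower bound on $\Gamma$ in terms of $U$ alone. The danger is that $\psi$ is large, and $N$ small, near the equator even though $U$ is small. Such a profile must have a large $G$. To quantify this, write
\begin{equation}
w(c)-\av w=\int_0^c\tilde c\,\partial_{\tilde c}w\,\dx\tilde c-\int_c^1(1-\tilde c)\,\partial_{\tilde c}w\,\dx\tilde c .
\end{equation}
The Cauchy-Schwarz inequality gives
\begin{equation}
(w-\av w)^2\le G\Big\{\kappa-\tfrac12\ln\big[(1+c)^3(1-c)\big]\Big\},
\end{equation}
with $\kappa=2\ln2-1$. The logarithm is nonnegative for $0\le c\le5/6$. In this band, therefore, $\psi^2\le U^2e^{b\sqrt G}$, where $b=2\sqrt\kappa\simeq1.243$. Define
\begin{equation}
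W_b=\int_0^{5/6}\!\max(W,0)\,\dx c,\quad
W_-=\int_0^1\!\max(-W,0)\,\dx c .
\end{equation}
Using $N\le1$ where $W<0$, and dropping any positive contribution from outside the band, we obtain
\begin{equation}
\Gamma\ge G+\lambda^2W_b\exp\big({-U^2e^{b\sqrt G}}\big)-\lambda^2W_- .
\label{eq:GammaG}
\end{equation}

To eliminate $G$, choose constants $(U_0,\Lambda,\epsilon)$ such that
\begin{equation}
H(y)\equiv\frac{y^2}{\Lambda}+\exp\big({-U_0^2e^{by}}\big)\ge\epsilon\quad\text{for all }y\ge0 .
\label{eq:H}
\end{equation}
The second derivative of the exponential term is $b^2Y(Y-1)e^{-Y}>-0.249$, where $Y=U_0^2e^{by}$. Thus $H$ is convex for $\Lambda\le8$. Its minimum is $0.921$ (at $y\simeq0.54$) for $(U_0,\Lambda)=(\frac14,8)$, and $0.616$ (at $y\simeq1.14$) for $(U_0,\Lambda)=(\frac12,5)$. We may therefore take
\begin{equation}
(U_0,\Lambda,\epsilon)=(\tfrac14,8,0.92)\quad\text{or}\quad(\tfrac12,5,0.61).
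\label{eq:triples}
\end{equation}

We claim that, wherever $U\le U_0$,
\begin{gather}
\Gamma\ge\min\{\epsilon\lambda^2W_b,\,C(U)\}-\lambda^2W_-,
\label{eq:Gamma}\\
\sqrt{C(U)}\equiv\sqrt{\epsilon\Lambda}+\kappa^{-1/2}\ln(U_0/U).\notag
\end{gather}
To see this, let $y=\sqrt G-\kappa^{-1/2}\ln(U_0/U)$, so that the exponential in Eq.~\eqref{eq:GammaG} equals $\exp(-U_0^2e^{by})$. Let $\nu$ be the point of $[0,1]$ closest to $y/\sqrt{\epsilon\Lambda}$. Then $G\ge\nu^2C$, while Eq.~\eqref{eq:H} shows that the exponential is at least $\epsilon(1-\nu^2)$. The first two terms in Eq.~\eqref{eq:GammaG} are thus bounded below by a convex combination of $C$ and $\epsilon\lambda^2W_b$, which proves the claim.

\subsection{Comparison profiles}

Suppose that a function $v(r)$, with $0<v\le U_0$ for $r>r_+$, tends to zero at the horizon, behaves as $q_*/r$ at infinity, and satisfies
\begin{equation}
-\frac{(\Delta v')'}{v}\le\min\{\epsilon\lambda^2W_b,\,C(v)\}-\lambda^2W_- .
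\label{eq:criterion}
\end{equation}
Then $q\ge q_*$.

Indeed, if $q<q_*$, then $U<v$ at large $r$. Wherever $U<v$ we have $C(U)>C(v)$, so Eqs.~\eqref{eq:radial}, \eqref{eq:Gamma}, and~\eqref{eq:criterion} imply that the Wronskian $\Delta(vU'-Uv')$ is nonincreasing in $r$. It vanishes at infinity, and so is nonnegative on the outermost interval on which $U<v$. There, $U/v$ is nondecreasing in $r$ and cannot exceed $q/q_*<1$. The interval must therefore extend to the horizon. This is impossible, because $v\to0$ there while $U$ stays positive.

It remains to construct $v$. Introduce
\begin{equation}
\xi=r_+/r,\quad z=s\xi^2=\chi^2/r^2,\quad\rho=(1-\xi)(1-s\xi),
\end{equation}
in terms of which $\partial_r\Delta\partial_r=\xi^2\partial_\xi\rho\,\partial_\xi$. The function $X=\int_0^\xi\dx\xi/\rho=r_+x$ is harmonic and diverges at the horizon. With $\Pi(z)=(1-3z)(1-2z)$, define
\begin{gather}
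S(\xi)=\frac{\xi^3}{J}\Big(1+\frac\xi2\Big)\Pi(s\xi^2),\qquad P(\xi)=\int_\xi^1S\,\dx\xi,\notag\\
u(\xi)=\int_0^\xi\frac P\rho\,\dx\xi .
\label{eq:u}
\end{gather}
The constant $J$ of Eq.~\eqref{eq:lambda1} is the normalization that makes $P(0)=1$. The profile $u$ is increasing, is finite at the horizon, and obeys $u\le X$ and $(\Delta u')'=-\xi^2S$.

Now let $h=u/X$, and for $p>1$ set
\begin{equation}
v=\frac{Xh^p}{5r_+}=\frac{u\,h^{p-1}}{5r_+}.
\label{eq:v}
\end{equation}
This function vanishes at the horizon and has $q_*=1/5$. Raising $h$ to a power pushes the profile outward, away from the region where $W<0$, and this is what allows one family to cover all large values of $\lambda$. Since $X$ is harmonic,
\begin{equation}
-\frac{(\Delta v')'}v=p\,\frac{\xi^2S}u-p(p-1)\Delta\Big(\frac{h'}h\Big)^2\le p\,\frac{\xi^2S}u .
\label{eq:Vp}
\end{equation}

We choose $p=\lambda^2/\lambda_1^2$ and the first set of constants in Eq.~\eqref{eq:triples}. In terms of
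\begin{equation}
V=\frac{\xi^4\Pi(z)}J,\qquad F=\frac{\xi^4(1-4z+6z^2)}J,
\end{equation}
the Appendix establishes the following inequalities for $s\le0.31$:
\begin{subequations}
\begin{gather}
V\le\lambda_1^2(0.92\,W_b-W_-),\qquad V+\lambda_1^2W_-\le F,\label{eq:estA}\\
\xi(1+\xi/2)\le u\le5r_+/4,\label{eq:estB}\\
pF\le C(v)\quad\text{for all }p>1 .\label{eq:estC}
\end{gather}
\end{subequations}
Equation~\eqref{eq:estB} shows that $v\le1/4$ and that the right-hand side of Eq.~\eqref{eq:Vp} is at most $pV$. By Eqs.~\eqref{eq:estA} and~\eqref{eq:estC}, $pV+\lambda^2W_-$ exceeds neither $0.92\lambda^2W_b$ nor $C(v)$. The criterion~\eqref{eq:criterion} is therefore met, and $q\ge1/5$. This proves Eq.~\eqref{eq:main}.

For $\chi\le1/2$ we have $W_-=0$, $\lambda_1^2<5.08$, and $V\le\Pi(s)/J\le20/7$. We now use the profile $2v$ with $p=1.02$, together with the second set of constants in Eq.~\eqref{eq:triples}. Then $2v\le1/2$ and $pV<3.05\le C(2v)$. Moreover, Eq.~\eqref{eq:estA} gives $pV\le4.77\,W_b\le0.61\lambda^2W_b$ for $\lambda\ge2.8$. Hence $q\ge2/5$, which is Eq.~\eqref{eq:slow}.

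\subsection{Large couplings}

When $\lambda$ is large, the far zone alone forces a charge. With $\sigma=\sqrt{1-\chi^2}$, we have $r=1+\sigma\coth\sigma x$ and $\Delta=\sigma^2/\sinh^2\sigma x$. For any spin and $x\le1/4$, it follows that $r\ge5$, $\omega\ge\omega(1/25)>0.348$, and
\begin{equation}
\Delta/r^4\ge e^{-4x}\sinh^2x\ge x^2/e .
\end{equation}
Wherever $\psi\le1$ in this region, we thus have $\lambda^2\Delta WN>k^2x^2$ with $k=3\lambda/4$.

The Bessel profile $v\propto\sqrt x\,J_{1/4}(kx^2/2)$ solves $\Delta\mathcal Dv=-k^2x^2v$. Its first zero lies at $x_c^2\simeq7.42/\lambda$, so $x_c<1/4$ for $\lambda\ge120$. Normalize $v$ to have charge $1/x_c$. Concavity then gives $v\le x/x_c\le1$ on $[0,x_c]$.

If $q<1/x_c$, the set on which $\psi<v$ contains all large radii and does not reach $x_c$. On this set, $v\mathcal D\psi-\psi\mathcal Dv<0$. By Green's identity, however, the integral of this quantity equals the outward flux of $v\nabla(\psi-v)$ through the surface $\psi=v$, which is nonnegative, and infinity contributes nothing. This contradiction shows that $q\ge1/x_c>\sqrt\lambda/3$, which is Eq.~\eqref{eq:large}. Only the vacuum region $r\ge5M$ was used, so the argument applies to compact stars as well.

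\section{Gravitational-wave constraints}
\label{sec:gw}

\subsection{Waveform model}

A binary whose components have charge-to-mass ratios $\alpha_i=Q_i/M_i$ emits scalar dipole radiation. At leading order, the frequency-domain phase of the dominant mode is shifted by~\cite{Shao,WHR}
\begin{equation}
\delta\Psi=\frac{3\,\delta\hat\varphi_{-2}}{128\,\eta}(\pi M_{\rm t}f)^{-7/3},\quad
\delta\hat\varphi_{-2}=-\frac5{168}(\alpha_1-\alpha_2)^2 ,
\label{eq:dipole}
\end{equation}
where $f$ is the frequency, $M_{\rm t}$ the total mass, and $\eta$ the symmetric mass ratio. The coefficient $\delta\hat\varphi_{-2}$ is the one measured in parametrized tests of GR. As in Ref.~\cite{WHR}, we keep only this term, since higher post-Newtonian corrections have been found to change such bounds only modestly~\cite{PY,Sanger}. The point-particle description is appropriate here. For $\lambda\lesssim34\,M_\odot$ the scalar cloud has a size of order $\sqrt{\lambda M_1}\lesssim12\,M_\odot$, whereas the binary considered below enters the band at a separation of about $360\,M_\odot$.

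\subsection{Event and assumptions}
\label{sec:gw_event}

The 90\% credible ranges for GW230529 are $M_1=2.5$--$4.5\,M_\odot$, $M_2=1.2$--$2.0\,M_\odot$, and $\chi_1=0.44^{+0.40}_{-0.37}$~\cite{LVK}. We adopt its most probable interpretation, in which the primary is a BH and the secondary a neutron star.

S\"anger \emph{et al.}~\cite{Sanger} find $\delta\hat\varphi_{-2}=2.5^{+7.2}_{-6.1}\times10^{-5}$ and $0.1^{+8.7}_{-6.8}\times10^{-5}$ (90\% intervals) with two families of waveforms. We use their summary bound $|\delta\hat\varphi_{-2}|\lesssim8\times10^{-5}$, which lies beyond both lower edges. By Eq.~\eqref{eq:dipole}, it is equivalent to
\begin{equation}
|\alpha_1-\alpha_2|\lesssim0.052 .
\label{eq:obs}
\end{equation}
The mass and spin ranges were obtained assuming GR, and the dipole limit comes from a separate analysis. What we can show is that an excluded $\lambda$ forces at least one of these quantities outside its 90\% range. We do not compute a joint posterior or a Bayes factor. We also assume, as is usual, that dipoles much larger than those sampled in Ref.~\cite{Sanger} do not fit the data.

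Finally, we assume that a BH with a charge as small as Eq.~\eqref{eq:obs} allows is well described by the test-field equation. Corrections to the metric are quadratic in $\phi$. Every model with $\beta\le14$ satisfies Eq.~\eqref{eq:class} with $\beta=14$, and for that value our comparison profile never exceeds $\phi=0.067$. The argument thus turns on small amplitudes even in the fiducial model, whose BHs can be strongly deformed. It does not by itself rule out a strongly deformed BH whose charge happens to be tiny. We know of no such solution with $\lambda>\lambda_1M$ among the backreacted families of Refs.~\cite{Cunha,Staykov,Rossi}, but we have not proved that none exists.

\subsection{Results}

Suppose first that the neutron star is unscalarized, so that $\alpha_2=0$. If $\lambda>\lambda_1M_1$, then Eqs.~\eqref{eq:main} and~\eqref{eq:dipole} give
\begin{equation}
|\delta\hat\varphi_{-2}|\ge\frac1{840\,\beta}.
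\end{equation}
This exceeds the observed limit for all $\beta\le14$. For the fiducial model it equals $2.0\times10^{-4}$, or $2.5$ times the limit. Taking $M_1\le4.5\,M_\odot$ and $\chi_1\le0.85$, we obtain
\begin{equation}
\lambda\lesssim12\,M_\odot\simeq18~\text{km}\qquad(\beta\le14).
\label{eq:result}
\end{equation}
Table~\ref{tab:results} shows how the result changes with the assumed spin range. Its last row follows from Eq.~\eqref{eq:slow}, which gives $|\delta\hat\varphi_{-2}|\ge1/(210\beta)$ and so reaches $\beta=59$.

The bound on $\lambda$ is proportional to the upper limit on $M_1$, while the range of $\beta$ is inversely proportional to the dipole limit. For instance, the weaker dominant-mode limit of $1.98\times10^{-4}$ quoted in Ref.~\cite{HM} would give the same bound on $\lambda$ for $\beta\le6$.

\begin{table}
\caption{Bounds from GW230529 for $M_1\le4.5\,M_\odot$ and an unscalarized secondary. The third row covers the whole 90\% credible range of the primary spin.}
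\label{tab:results}
\begin{ruledtabular}
\begin{tabular}{cccc}
Spin & Excluded $\lambda/M_1$ & Coupling & Bound on $\lambda$\\
\hline
$\chi_1\le0.70$ & $>2.30$ & $\beta\le14$ & $10.4\,M_\odot$\\
$\chi_1\le0.80$ & $>2.47$ & $\beta\le14$ & $11.2\,M_\odot$\\
$\chi_1\le0.85$ & $>2.67$ & $\beta\le14$ & $12.0\,M_\odot$\\
$\chi_1\le0.50$ & $>2.80$ & $\beta\le59$ & $12.6\,M_\odot$
\end{tabular}
\end{ruledtabular}
\end{table}

If $\lambda$ is large enough for the secondary to scalarize, the two charges could cancel in Eq.~\eqref{eq:dipole}. Here we rely on Ref.~\cite{Danchev}. Heavier neutron stars scalarize at smaller $\lambda$, so a scalarized secondary implies that PSR~J0348+0432 is scalarized too. That is the situation excluded by pulsar timing.\footnote{Reference~\cite{Danchev} takes this pulsar to have a mass of $2.0\,M_\odot$, and a later measurement gives $1.8\,M_\odot$~\cite{Saffer}. If the secondary is heavier than the pulsar, there is an interval of $\lambda$, between their two thresholds, in which we cannot rule out an accidental cancellation. Like Ref.~\cite{WHR}, we also take the pulsar exclusion to persist down to small $\beta$.} The GW bound therefore runs from $12\,M_\odot$ up into the range where the pulsar bound applies. The equation of state affects where one argument hands over to the other, but not the value in Eq.~\eqref{eq:result}.

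Equation~\eqref{eq:large} shows that an allowed region does not reopen at much larger couplings. Although $Q/\lambda$ eventually decreases with $\lambda$~\cite{WHR}, the observable is $Q/M$, and this does not become small. The timing of PSR~J0348+0432 requires $Q/M\lesssim5\times10^{-3}$~\cite{Antoniadis}. Provided that its radius is at most $5M$, this excludes $\lambda\gtrsim240\,M_\odot$ for $\beta\lesssim5\times10^5$, with no reference to the stellar interior. The exclusion holds as long as the white-dwarf companion is unscalarized and the cloud is smaller than the orbit. (Backreaction eventually halts the growth of $Q/M$ implied by Eq.~\eqref{eq:large}, but only at values of order unity~\cite{Rossi}.)

\section{Discussion}
\label{sec:discussion}

Tests of spontaneous scalarization with GWs have depended on finding a BH whose spin is known to be small. We have shown that, in the test-field approximation, a very loose limit on the spin is enough. For any $\chi\le0.85$, a nodeless BH with $\lambda>2.67M$ must carry a charge $Q/M\ge1/(5\sqrt\beta)$. The proof covers every coupling function that satisfies Eq.~\eqref{eq:class}.

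For the fiducial model, this replaces the window $[56,96]\,M_\odot$ of Ref.~\cite{WHR} by the one-sided bound $\lambda\lesssim12\,M_\odot$, subject to the assumptions of Sec.~\ref{sec:gw}. The bound is stronger than the pulsar limit by a factor of $1.4$ to $2.8$, depending on the equation of state. Equivalently, a static BH heavier than about $7\,M_\odot$ cannot scalarize.

Our estimates are not sharp. The instability sets in at $\lambda\le1.70M$, so a full analysis of the same event could approach $\lambda\simeq8\,M_\odot$. We also fall short of the values $\beta\gtrsim200$ for which scalarized BHs are weakly coupled~\cite{Staykov}, and pulsars remain the best probe there. Numerical charges for rotating BHs, combined with a joint inference of the mass, spin, and dipole, should improve both aspects. They would also test our neglect of backreaction.

Because the bound scales with the BH mass, any lighter BH with a comparable dipole limit would tighten it in proportion.

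\appendix*
\section{Estimates for the comparison profile}

Here we prove Eqs.~\eqref{eq:estA}--\eqref{eq:estC}. Throughout, $0\le z\le s\le0.31$.

\emph{Angular integrals.} Write $W_b=12\omega_b/r^4$ and $W_-=12\omega_-/r^4$, and let $\tau=\sqrt z$ and $\tau_0=\sqrt{z_0}=2-\sqrt3$. In terms of
\begin{equation}
K(\tau)=\int_0^\tau\omega(y^2)\,\dx y=\frac{\tau(3-8\tau^2+\tau^4)}{3(1+\tau^2)^4},
\end{equation}
we have
\begin{align}
\omega_b&=K(\min\{5\tau/6,\tau_0\})/\tau,\notag\\
\omega_-&=\big[K(\min\{\tau,\tau_0\})-K(\tau)\big]/\tau .
\end{align}
Since $12\lambda_1^2/r^4=4\xi^4/(3J)$ and $F-V=\xi^4z/J$, Eq.~\eqref{eq:estA} reduces to two inequalities in a single variable,
\begin{equation}
0.92\,\omega_b-\omega_-\ge\tfrac34\Pi(z),\qquad\omega_-\le\tfrac34z .
\label{eq:onevar}
\end{equation}

Table~\ref{tab:omega} lists both sides of the first. Their difference exceeds $0.016$ at each entry and is continuously differentiable in $z$. Its second derivative is at most $33$, as follows piecewise from $\dx^2(K/\tau)/\dx z^2\le42$. Between entries it therefore falls less than $33(0.06)^2/8<0.015$ below the linear interpolant, and so remains positive.

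The second inequality is trivial for $z\le z_0$. For larger $z$, the $\tau$ derivative of $\tau(3z/4-\omega_-)$ is $9z/4+\omega(z)$, a convex function of $z$ with roots near $0.10$ and $0.266$. The only interior minimum is at the second root, where $3z/4-\omega_-\simeq0.0028>0$.

\begin{table}[b]
\caption{The two sides of the first inequality in Eq.~\eqref{eq:onevar}.}
\label{tab:omega}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
$z$ & 0 & 0.05 & 0.10 & 0.15 & 0.20 & 0.25 & 0.31\\
\hline
Left & 0.767 & 0.607 & 0.461 & 0.313 & 0.202 & 0.119 & 0.046\\
Right & 0.750 & 0.574 & 0.420 & 0.289 & 0.180 & 0.094 & 0.020
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Amplitude of $u$.} Integrating Eq.~\eqref{eq:u} by parts gives $u(1)=\int_0^1XS\,\dx\xi$. With $l=-\ln(1-\xi)$, we have $X=[l+\ln(1-s\xi)]/(1-s)$, and its power series shows that
\begin{equation}
(1+s)l-s\xi\le X\le\frac{l-s\xi}{1-s}.
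\end{equation}
The required integrals follow from $\int_0^1\xi^{n-1}l\,\dx\xi=n^{-1}\sum_{j=1}^nj^{-1}$. They are
\begin{align}
E_0&\equiv J\!\int_0^1\! lS\,\dx\xi=0.74917-2.96769s+2.98138s^2,\notag\\
E_1&\equiv J\!\int_0^1\!\xi S\,\dx\xi=0.28333-1.02679s+0.96667s^2 .
\end{align}
Hence $u(1)\ge3/2$, because
\begin{multline}
(1+s)E_0-sE_1-\tfrac32J\\=0.2242-0.7161s-0.5845s^2+2.0147s^3
\end{multline}
is decreasing and equals $0.006$ at $s=0.31$. Likewise $u(1)\le5r_+/4$, because
\begin{multline}
\tfrac52(1-s)J-(1+s)(E_0-sE_1)=0.1258-1.3493s\\+4.9274s^2-5.7498s^3+0.9667s^4
\end{multline}
is convex with minimum $0.008$, attained near $s=0.21$. As $u$ is increasing, this proves the upper bound in Eq.~\eqref{eq:estB}.

For the lower bound, write $\partial_\xi(u-\xi-\xi^2/2)=D/\rho$, where $D=P-(1-\xi^2)(1-s\xi)$ vanishes at $\xi=0$ and $\xi=1$. Its derivative is $S_0-S$, with $S_0=s+2\xi-3s\xi^2$. Since $0\le\xi\,\partial_\xi S_0\le S_0$ and $3s\xi^2\le S_0$, we have
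\begin{equation}
-\partial_\xi^2\ln S_0\le3/\xi^2\le-\partial_\xi^2\ln S .
\end{equation}
The ratio $S/S_0$ is therefore log concave, and it starts from zero. It follows that $\partial_\xi D$ has at most the sign pattern $(+,-,+)$, so $D$ changes sign at most once, from positive to negative. The function $u-\xi-\xi^2/2$ thus rises from zero and can then only fall, to the final value $u(1)-3/2\ge0$. It is nonnegative throughout.

\emph{The bound on $pF$.} Let $L=-\ln h$. Then
\begin{equation}
L\ge1-\frac uX=\frac1X\int_0^\xi(1-P)\,\frac{\dx\tilde\xi}{\rho}.
\end{equation}
The right-hand side is an average of the increasing function $1-P$ with weight $1/\rho$. Replacing this weight by $1+\tilde\xi$ can only lower the average, because the ratio of the old weight to the new one is increasing. Inserting $1-P=\int_0^{\tilde\xi}S$, exchanging the order of integration, and using $(1+\xi y/2)[1+\xi y/(2+\xi)]\ge1+5\xi y/6$, we find
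\begin{align}
L&\ge\frac{\xi^4}J\int_0^1y^3(1-y)\Big(1+\frac{5\xi y}6\Big)\Pi(zy^2)\,\dx y\notag\\
&=\frac{\xi^4}{20J}\Big[\Big(1-\frac{50z}{21}+\frac{5z^2}3\Big)+\frac{5\xi}9\Big(1-\frac{75z}{28}+2z^2\Big)\Big].
\end{align}
Both quadratics in $z$ are at least $1-4z+6z^2$ for $z\le0.33$. Hence
\begin{equation}
L\ge gF/20,\qquad g\equiv1+5\xi/9 .
\label{eq:L}
\end{equation}
We also have $F\le4\xi^2$, since $z(1-4z+6z^2)$ is increasing and $1-4s+6s^2\le4J$ for $s\le0.31$.

Equations~\eqref{eq:v} and~\eqref{eq:estB} give $v\le h^{p-1}/4$. For $\xi\le1/3$, the bound $u\le X\le\xi/\rho$ improves this to $v\le h^{p-1}/12$. Using $\sqrt{\epsilon\Lambda}>2.71$ and $\kappa^{-1/2}>1.6$, we obtain
\begin{equation}
\sqrt{C(v)}\ge1.6(p-1)L+
\begin{cases}4.4,&\xi\le1/3,\\2.71,&\xi>1/3 .\end{cases}
\label{eq:Cv}
\end{equation}
On the other hand, let $\ell=0.08\,gF$, which is at most $1.6L$ by Eq.~\eqref{eq:L}. The inequality between arithmetic and geometric means gives
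\begin{equation}
\sqrt{pF}\le p\ell+\frac F{4\ell}\le1.6(p-1)L+0.32\,\xi^2g+\frac{3.125}g .
\end{equation}
The sum of the last two terms is convex in $\xi$, and takes the values $3.125$, $2.679$, and $2.507$ at $\xi=0$, $1/3$, and $1$. It therefore lies below the constants in Eq.~\eqref{eq:Cv}, which proves Eq.~\eqref{eq:estC}.

\end{document}
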